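\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\fn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large\bf Beyond the fourth moment on the Poisson space:\\
leading chaoses, contractions and diagrams}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: We ask which moments of order larger than four
detect the asymptotic normality of multiple Poisson integrals with kernels of
arbitrary sign. For a standardized vector of two or more integrals of the same
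order, every even moment of the Euclidean norm is at least its Gaussian value,
and convergence to this value for a single exponent $2k>4$ forces a joint central
limit theorem. This is a Poisson counterpart of a theorem of Azmoodeh, Malicet,
Mijoule and Poly, whose proof requires a diffusion. For one real integral, we
establish the criterion for the moments of order $6$, $8$ and $10$, with bounds
that do not depend on the order of the integral, and for the square of any
Hermite polynomial of degree at least three. The moments of order $12$ and higher
of one real integral are not settled in general.}

\section{Introduction}

The subject of this paper is the characterization of Gaussian limits on a Poisson
chaos by means of one moment. On a Wiener chaos, Nualart and Peccati \cite{NP}
showed that the fourth moment is enough. Azmoodeh, Malicet, Mijoule and Poly
\cite{AMMP} then proved that every higher even moment can play the same role. On
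the Poisson space, the fourth moment theorem for general kernels is due to
D\"obler and Peccati \cite{DP}, with refinements in \cite{DVZ,Zheng}. To our
knowledge, no analogous criterion has been obtained there for any higher moment.

Our main results are as follows.

\begin{itemize}
\item[--] Theorem \ref{t:vector} shows that, in every dimension $m\geq2$ and for
every $k\geq3$, the moment of order $2k$ of the Euclidean norm controls the normal
approximation of a vector of multiple Poisson integrals of the same order. Nothing
is assumed beyond the existence of this moment. The complex case is part of
Theorem \ref{t:complex}.

\item[--] In dimension one, Theorem \ref{t:real} gives sixth, eighth and tenth
moment theorems with explicit constants. Theorem \ref{t:complex} gives a criterion
in every higher even degree, in which the monomial is replaced by a squared
Hermite polynomial.

\item[--] Both rest on a lower bound for the highest chaotic component of a
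product (Theorem \ref{t:product}), and the results for general $k$ also use a
description of the cases of near equality (Proposition \ref{p:rigid}). The lower
bound extends to the Poisson space the inequality $E\prod F_i^2\geq\prod EF_i^2$,
proved on the Wiener space by Malicet, Nourdin, Peccati and Poly \cite{MNPP}.
\end{itemize}

The method of \cite{AMMP}, which develops the spectral approach of Ledoux
\cite{Ledoux}, combines two facts: a chain rule, and the stability of finite sums
of chaoses under multiplication. The first fails on the Poisson space. The second
does not suffice, since it also holds for polynomials in random signs, and all
even moments of a random sign equal $1$. Galatan \cite{Galatan} has recently
extended the moment inequalities of \cite{AMMP} to real exponents, vectors and
complex chaoses. His proof relies on Gaussian integration by parts. Like him, we
use complex combinations and averages over directions, but we work directly with
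the kernels.

\subsection{The problem}

Let $\eta$ be a Poisson measure on a measurable space $Z$, with a $\sigma$-finite
non-atomic control measure $\mu$. We write $I_q$ for the multiple Wiener--It\^o
integral of order $q$ with respect to $\eta-\mu$, extended by linearity to complex
kernels, and $\CC_q$ for its range. When we consider sequences, $Z$ and $\mu$ may
change along the sequence. The letter $N$ denotes a standard Gaussian vector of
the relevant dimension, and $|\cdot|$ is the Euclidean norm.

\begin{prob}\label{p:main}
Fix $q,m\geq1$ and $k\geq3$. Let $F_n$ be $\R^m$-valued random vectors with
components in $\CC_q$ and identity covariance matrix. Is it true that
$E|F_n|^{2k}\geq E|N|^{2k}$, and that $E|F_n|^{2k}\to E|N|^{2k}$ implies that
$F_n$ converges in distribution to $N$?
\end{prob}

We answer both questions affirmatively when $m\geq2$, and when $m=1$ and
$k\leq5$. The converse implication is immediate when $|F_n|^{2k}$ is uniformly
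integrable. This is not automatic, because Poisson chaoses are not
hypercontractive.

Section \ref{s:prep} fixes the notation and states the results that we borrow.
Section \ref{s:lower} contains the lower bounds, Section \ref{s:near} deals with
near equality, and Section \ref{s:clt} draws the conclusions. An estimate
involving the add-one cost operator is proved in the Appendix.

\section{Preparation}\label{s:prep}

\subsection{Kernels and contractions}

See \cite{LP,PT} for background. The $L^2$ norm of a kernel $g$ on $Z^p$ is
$\|g\|$, its symmetrization is $\tilde g$, and $I_p(g)=I_p(\tilde g)$. We put
$\fn g^2=p!\|\tilde g\|^2=E|I_p(g)|^2$. The orthogonal projection onto $\CC_p$ is
$\pi_p$. A kernel is \emph{elementary} if it is a finite linear combination of
indicators of products of sets of finite measure.

For symmetric $g,h$ of orders $p,p'$ and $0\leq l\leq r\leq p\wedge p'$, the
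contraction $g\star_r^lh$ is obtained from $g\otimes h$ by identifying $r$
variables of $g$ with $r$ variables of $h$, and integrating $l$ of them. No
conjugation is involved. We abbreviate $\star_l^l$ to $\otimes_l$. For elementary
symmetric kernels, the product formula reads
\begin{equation}\label{e:prod}
I_p(g)I_{p'}(h)=\sum_{r=0}^{p\wedge p'}\sum_{l=0}^r
r!\binom pr\binom{p'}r\binom rl I_{p+p'-r-l}(g\star_r^lh).
\end{equation}

The next identity is classical. It is a form of the identity of Newman and Shapiro
\cite{NS}, and its term $l=0$ gives Bombieri's inequality \cite{BBEM}. For its use
with multiple integrals, see \cite{NP,NR}.

\begin{lem}\label{l:sym}
For symmetric $g,h$ of orders $p,p'\geq0$,
\begin{equation}\label{e:sym}
\fn{g\otimes h}^2=p!\,p'!\sum_{l=0}^{p\wedge p'}\binom pl\binom{p'}l
\|\bar g\otimes_lh\|^2\ \geq\ \fn g^2\,\fn h^2 .
\end{equation}
\end{lem}

\begin{proof}
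The left side is the sum, over all permutations of the $p+p'$ arguments, of the
inner product of $g\otimes h$ with its permuted version. Exactly
$p!p'!\binom pl\binom{p'}l$ permutations send $l$ arguments of $g$ to $h$. Each
of them contributes
$\int g(x,y)h(u,w)\bar g(x,u)\bar h(y,w)=\|\bar g\otimes_lh\|^2$, where
$y,u\in Z^l$.
\end{proof}

For a symmetric kernel $f$ of order $q$, $1\leq s\leq q$ and $z\in Z^s$, set
$f_z=f(z,\cdot)$ and
\[
\sigma_s(z)=\|f_z\|,\qquad J_s(f)=\int_{Z^s}\sigma_s^4\,d\mu^s,\qquad
K(f)=\max_{1\leq l\leq q-1}\|\bar f\otimes_lf\|.
\]
Here $\sigma_q=|f|$, and $K(f)=0$ if $q=1$. View $f$ as an operator from
$L^2(\mu^l)$ to $L^2(\mu^{q-l})$. Then $\|\bar f\otimes_lf\|$ is the square of its
Schatten $4$-norm. The H\"older and triangle inequalities for Schatten norms give
\begin{equation}\label{e:schatten}
\|f\otimes_lf\|\leq K(f)\quad(1\leq l\leq q-1),\qquad
K(\Re f),\ K(\Im f)\leq K(f).
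\end{equation}
For a real centered variable $X$, write $\kappa_4(X)=EX^4-3(EX^2)^2$. We record a
standard bound.

\begin{lem}\label{l:cum}
Let $F=I_q(f)$, with $f$ symmetric and elementary. If $X=\Re F$ or $X=\Im F$, then
$0\leq\kappa_4(X)\leq C_q\big(K(f)^2+\max_sJ_s(f)\big)$.
\end{lem}

\begin{proof}
By \eqref{e:schatten} we may assume that $f$ is real and $X=F$. Expand $X^2$ by
\eqref{e:prod}. The constant term contributes $(EX^2)^2$ to $EX^4$. By
\eqref{e:sym}, the term of order $2q$ contributes $2(EX^2)^2$ plus a nonnegative
quantity at most $C_qK(f)^2$. The other chaoses are controlled by the norms of
$f\star_r^lf$, with $r\geq1$ and $(r,l)\neq(q,q)$. If $l=r$, this norm is at most
$K(f)$. If $l<r$, its square is at most $J_{r-l}(f)$, by Cauchy--Schwarz.
\end{proof}

\subsection{Results from the literature}

\begin{itemize}
\item[(A)] \emph{Diagram formula} \cite[Theorem 12.7]{LP}. For elementary kernels
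$g_1,\dots,g_n$, the expectation of $\prod_iI_{p_i}(g_i)$ is a sum over
partitions of the arguments of $g_1\otimes\dots\otimes g_n$. The sum runs over the
partitions whose blocks have at least two elements, and at most one from each
$g_i$. The term of a partition is obtained by identifying the arguments in each
block and integrating.

\item[(B)] \emph{Approximation} \cite[Theorem 1.7]{Zheng}. If $2\leq p<\infty$,
every $F\in\CC_q\cap L^p$ is a limit in $L^p$ of integrals $I_q(f_n)$ with
elementary symmetric kernels.

\item[(C)] \emph{Fourth moment bound} (\cite{DP}; in this generality,
\cite[Theorem 1.9]{Zheng}). If $F\in\CC_q\cap L^4$ is real with variance one, the
Kolmogorov distance satisfies $d_{\rm Kol}(F,N)\leq15.6\sqrt{\kappa_4(F)}$.

\item[(D)] \emph{Joint convergence} \cite{DVZ}. Consider vectors of real multiple
integrals of fixed orders. If their covariance matrices converge to $\Sigma$, and
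the fourth cumulant of each component tends to zero, then they converge in
distribution to $\mathcal N(0,\Sigma)$.
\end{itemize}

\section{Lower bounds for moments}\label{s:lower}

\subsection{The leading chaos of a product}

For the square of one real integral, the following bound is an ingredient of the
proof in \cite{DP}. For products of complex Gaussian variables, compare \cite{AR}.

\begin{thm}[Product inequality]\label{t:product}
Let $F_i=I_{q_i}(f_i)$, $1\leq i\leq d$, have orders $q_i\geq1$ and symmetric
complex kernels, with $E|F_i|^2=1$. Let $k_i\geq0$ be integers with sum $k\geq1$,
and assume that $F_i\in L^{2k}$. Put $Y=\prod F_i^{k_i}$ and $Q=\sum k_iq_i$. Then
$Y\in\bigoplus_{p\leq Q}\CC_p$ and
\begin{equation}\label{e:product}
E|Y|^2\geq E|\pi_QY|^2\geq\prod_ik_i!\,.
\end{equation}
For a single integral $F=I_q(f)$ and $k\geq2$, one has moreover
\begin{equation}\label{e:top}
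E|\pi_{kq}(F^k)|^2\geq k!+K(f)^2 .
\end{equation}
In particular, $E|P(F)|^2\geq k!$ for every monic polynomial $P$ of degree $k$.
\end{thm}

\begin{proof}
By (B) and normalization, it suffices to treat elementary kernels. By
\eqref{e:prod}, $Y$ has no component of order larger than $Q$, and
$\pi_QY=I_Q(\bigotimes_if_i^{\otimes k_i})$. By Lemma \ref{l:sym}, it is enough to
bound $t_j=\fn{f^{\otimes j}}^2$ from below for one kernel with $\fn f=1$.

Let $h_j$ be the symmetrization of $f^{\otimes j}$, and let $j\geq1$. Keeping the
terms $l=0$ and $l=q$ in \eqref{e:sym} gives
\[
t_{j+1}\geq t_j+\frac{(jq)!^2}{(jq-q)!}\,\|\bar f\otimes_qh_j\|^2 .
\]
On the other hand,
$t_j=(jq)!\langle h_j,f\otimes h_{j-1}\rangle
=(jq)!\langle\bar f\otimes_qh_j,h_{j-1}\rangle$. By Cauchy--Schwarz, the last term
in the display is therefore at least $t_j^2/t_{j-1}$. Hence
\[
t_{j+1}/t_j\geq1+t_j/t_{j-1}.
\]
Since $t_0=t_1=1$, it follows that $t_{j+1}\geq(j+1)t_j$, which proves
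\eqref{e:product}. Formula \eqref{e:sym} also gives $t_2\geq2+K(f)^2$, and
\eqref{e:top} follows from $t_k\geq k!\,t_2/2$. Finally, the lower terms of $P$ do
not affect $\pi_{kq}P(F)$.
\end{proof}

\subsection{The sixth, eighth and tenth moments}

Let $H_j$ be the monic Hermite polynomials, so that $EH_j(N)^2=j!$. As in
\cite{AMMP}, we decompose a monomial into polynomials whose expectations are
smallest in the Gaussian case.

\begin{thm}\label{t:real}
Let $k\in\{3,4,5\}$, and put $c_3=6$, $c_4=30$, $c_5=120$. If
$F\in\CC_q\cap L^{2k}$ is real and $EF^2=1$, then
\[
EF^{2k}-(2k-1)!!\ \geq\ c_k\,(EF^4-3)\ \geq\ 0,
\qquad
d_{\rm Kol}(F,N)\leq15.6\sqrt{\frac{EF^{2k}-(2k-1)!!}{c_k}} .
\]
Thus Problem \ref{p:main} has a positive answer for $m=1$ and $k\leq5$, even if
$q$ depends on $n$.
\end{thm}

\begin{proof}
Direct expansion gives
\begin{align*}
x^6&=H_3^2+6H_2^2+3x^2-6,\\
x^8&=H_4^2+12H_3^2+30H_2^2-12x^2-39,\\
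x^{10}&=H_5^2+20H_4^2+110H_3^2+120H_2^2-255x^2-300 .
\end{align*}
Take expectations at $F$ and at $N$, and subtract. The last two terms of each line
cancel. By Theorem \ref{t:product}, $EH_j(F)^2-j!\geq0$ for $2\leq j\leq k$, and
for $j=2$ this difference equals $EF^4-3$. The bound on the distance follows from
(C).
\end{proof}

\section{Near equality}\label{s:near}

If $E|F|^{2k}$ is close to $k!$, then \eqref{e:top} shows that $K(f)$ is small and
that $F^k$ is almost entirely in $\CC_{kq}$. We must deduce that the quantities
$J_s(f)$ are small too. The difficulty is that many contractions contribute to the
same chaotic component of $F^k$, and they may cancel.

\subsection{Framework}

Fix $q\geq1$, $k\geq3$ and $B\geq1$. Throughout this section $F=I_q(f)$, where $f$
is symmetric and elementary, $E|F|^2=1$ and $E|F|^{2k}\leq B$. In particular
$\|f\|\leq1$. Constants $C$ depend only on $q,k,B$.

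For $x\in Z^q$, let $\lambda(x)$ be the maximum of $1$ and of the numbers
$\sigma_{|S|}(x_S)$, where $\emptyset\neq S\subset\{1,\dots,q\}$. Lemma
\ref{l:sections} in the Appendix gives
\begin{equation}\label{e:level}
\int|f|^2\lambda^{2k-2}\,d\mu^q\leq\|f\|^2+\sum_S\int\sigma_{|S|}^{2k}\,d\mu^{|S|}
\leq C .
\end{equation}
In particular $J_s(f)\leq\int|f|^2\lambda^2\leq C$.

A \emph{diagram} is a finite family of kernels, called \emph{vertices}, each
evaluated at a subset of a finite set of variables, such that every variable
occurs in at least two vertices. Its \emph{value} is the integral of the product
of the vertices. We write $x_u$ for the variables of the vertex $u$.

A \emph{section} of a kernel is obtained by fixing some of its arguments, possibly
none or all. For $M\geq1$, every section of $f\mathbf 1_{\{\lambda\leq M\}}$ has
norm at most $M$. Indeed, if $\sigma_s(z)>M$, the section at $z$ vanishes.

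\subsection{Estimates for diagrams}

\begin{lem}\label{l:holder}
List the vertices $g_1,\dots,g_n$ of a diagram in any order. Call a variable of
$g_i$ \emph{old} if it occurs in at least two of $g_1,\dots,g_{i-1}$. Let $s_i$ be
the supremum, over the old variables of $g_i$, of the $L^2$ norm of $g_i$ in its
other variables. Then $\int\prod|g_i|\leq\prod s_i$. Note that $s_1=\|g_1\|$ and
$s_2=\|g_2\|$.
\end{lem}

\begin{proof}
Let $P_i=g_1\cdots g_i$. Take the $L^2$ norm of $P_i$ in the variables that occur
exactly once in it, integrate over its other variables, and call the result
$\Phi_i$. Then $\Phi_0=1$ and $\Phi_n=\int\prod|g_i|$.

Let $o$ be the variables occurring at least twice in $P_{i-1}$, and $y$ those
occurring once in $P_{i-1}$ and also in $g_i$. By Cauchy--Schwarz in $y$,
\[
\Phi_i=\iint\|P_{i-1}(o,y,\cdot)\|\,\|g_i(o,y,\cdot)\|\,dy\,do
\leq\int\|P_{i-1}(o,\cdot)\|\,\|g_i(o,\cdot)\|\,do\leq s_i\Phi_{i-1}.\qedhere
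\]
\end{proof}

Part (a) of the next lemma is an estimate of Rosenthal type; compare \cite{GLZ}.

\begin{lem}\label{l:tail}
Consider a diagram with $2k$ vertices, all equal to $|f|$.
\begin{itemize}
\item[\rm(a)] Its value is at most $C$.
\item[\rm(b)] For every vertex $w$ and $1\leq M'\leq M$, the integral over the
region $\{\lambda(x_w)\leq M',\ \max_{u\neq w}\lambda(x_u)>M\}$ is at most
$CM'/M$.
\end{itemize}
\end{lem}

\begin{proof}
For $a\geq0$, let $f^{(a)}=f\mathbf 1_{\{2^{a-1}<\lambda\leq2^a\}}$. Its sections
have norm at most $2^a$. By \eqref{e:level},
$\|f^{(a)}\|=\varepsilon_a2^{-a(k-1)}$ with $\sum_a\varepsilon_a^2\leq C$.

(a) Decompose each vertex in this way, and apply Lemma \ref{l:holder} with the
vertices listed by decreasing level $a_1\geq a_2\geq\cdots$. After summing over
$a_3,\dots,a_{2k}\leq a_2$, we find that the value is at most
\[
C\sum_{a_1\geq a_2}\|f^{(a_1)}\|\,\|f^{(a_2)}\|\,2^{a_2(2k-2)}
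=C\sum_{a_1\geq a_2}\varepsilon_{a_1}\varepsilon_{a_2}2^{-(a_1-a_2)(k-1)}\leq C .
\]

(b) Do the same with the $2k-1$ vertices other than $w$, and list $w$ last. Since
$k\geq3$, the resulting bound is
\[
CM'\sum_{2^{a_1}>M}\ \sum_{a_2\leq a_1}2^{-a_1(k-1)}\,2^{a_2(k-2)}
\leq CM'\sum_{2^{a_1}>M}2^{-a_1}\leq CM'/M .\qedhere
\]
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{p:rigid}
Put $\gamma=1/(16k+4)$ and let $0<\Delta\leq1$. Assume that $K(f)^2\leq\Delta$, and
that $E|\pi_{kq-r}(F^k)|^2\leq\Delta$ for $r=1,\dots,q$. Then
\[
J_r(f)\leq C\Delta^{\gamma^r},\qquad r=1,\dots,q .
\]
\end{prop}

\begin{proof}
We argue by induction on $r$. Put $\varepsilon=\Delta^{\gamma^{r-1}}$, so that
$J_s(f)\leq C\varepsilon$ for $1\leq s<r$, and $K(f)\leq\varepsilon^{1/4}$. Define
\[
v=(f\star_r^0f)\otimes f^{\otimes(k-2)},\qquad V=I_{kq-r}(v).
\]
Since $E|V|^2\leq CJ_r(f)\leq C$, the hypothesis gives
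\begin{equation}\label{e:test}
|E[F^k\bar V]|\leq C\Delta^{1/2}.
\end{equation}

Expand $E[F^k\bar V]$ by (A), and write $\bar v$ as a product of $k$ copies of
$\bar f$. Each term is then the value of a diagram with $k$ \emph{left} vertices
equal to $f$ and $k$ \emph{right} vertices equal to $\bar f$. Two right vertices
$w_1,w_2$ share a set $\mathcal Z$ of $r$ variables. Right vertices have no other
variables in common.

Call a variable \emph{outer} if it occurs in a right vertex, and \emph{inner}
otherwise. Let $a(y)$ be the number of left vertices containing the variable $y$.
Then $a(y)\geq1$ for outer variables and $a(y)\geq2$ for inner ones. There are
$kq-r$ outer variables and $kq$ left arguments, so
\begin{equation}\label{e:count}
\sum_{y\text{ outer}}(a(y)-1)+\sum_{y\text{ inner}}a(y)=r .
\end{equation}

\smallskip\noindent\emph{Step 1: truncation.} Let $U$ be the integrand of one of
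these diagrams. We claim that, for $M\geq1$,
\begin{equation}\label{e:trunc}
\int|U|\,\mathbf 1\{\max_u\lambda(x_u)>M\}\leq CM^{-1/2}.
\end{equation}
Integrate the product of the moduli of the left vertices over the inner variables,
and call the result $\Lambda$. Then $\|\Lambda\|^2$ is the value of a diagram with
$2k$ vertices $|f|$, so $\|\Lambda\|\leq C$ by Lemma \ref{l:tail}(a). As $k\geq3$,
there is a right vertex $w\notin\{w_1,w_2\}$. By Cauchy--Schwarz and
\eqref{e:level},
\[
\int|U|\,\mathbf 1\{\lambda(x_w)>\sqrt M\}
\leq\|\Lambda\|\,J_r(f)^{1/2}\,\|f\mathbf 1_{\{\lambda>\sqrt M\}}\|
\leq CM^{-1/2}.
\]
Lemma \ref{l:tail}(b), with $M'=\sqrt M$, covers the remaining region. This proves
\eqref{e:trunc}.

\smallskip\noindent\emph{Step 2: negligible diagrams.} We show that the value of a
diagram is at most $C\varepsilon^\gamma$ in modulus, unless it has both of the
following properties.
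\begin{itemize}
\item[(T)] Any three vertices have either no common variable, or at least $r$.
\item[(P)] If two vertices have common variables, and none of these occurs in a
third vertex, then they have all their $q$ variables in common.
\end{itemize}

Suppose that three vertices have exactly $s$ common variables $z$, with
$1\leq s<r$. Multiply every vertex by $\mathbf 1_{\{\lambda\leq M\}}$, and split
the third of the three according to whether $\sigma_s(z)\leq\varepsilon^{1/4}$ or
not. For the first piece, list the three vertices first. The old variables of the
third are then exactly $z$, and Lemma \ref{l:holder} gives the bound
$M^{2k}\varepsilon^{1/4}$. The second piece has norm at most
$\varepsilon^{-1/4}J_s(f)^{1/2}\leq C\varepsilon^{1/4}$. Listing it first gives
the bound $CM^{2k}\varepsilon^{1/4}$.

Suppose next that two vertices violate (P), and have $l$ common variables, with
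$1\leq l<q$. Multiply only the \emph{other} vertices by
$\mathbf 1_{\{\lambda\leq M\}}$, and integrate out these $l$ variables. The two
vertices merge into one, whose norm is at most $K(f)$ by \eqref{e:schatten}. The
result is again a diagram. Listing the merged vertex first gives the bound
$M^{2k}\varepsilon^{1/4}$.

In both cases, \eqref{e:trunc} shows that the original value is at most
$C(M^{-1/2}+M^{2k}\varepsilon^{1/4})$ in modulus. The choice
$M=\varepsilon^{-2\gamma}$ makes this $C\varepsilon^\gamma$.

\smallskip\noindent\emph{Step 3: the principal diagrams.} Call a diagram
\emph{principal} if two left vertices both contain all of $\mathcal Z$. By
\eqref{e:count}, every variable outside $\mathcal Z$ then occurs in exactly one
left and one right vertex. A principal diagram is thus specified by the two left
vertices, the positions of $\mathcal Z$ in them, and an arbitrary bijection
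between the remaining left and right arguments. The sum of the values of all
principal diagrams is therefore
\begin{equation}\label{e:principal}
\binom k2\Big(\frac{q!}{(q-r)!}\Big)^2\int_{Z^r}
\fn{f_z\otimes f_z\otimes f^{\otimes(k-2)}}^2\,\mu^r(dz)\ \geq\ J_r(f),
\end{equation}
where the inequality comes from Lemma \ref{l:sym}.

\smallskip\noindent\emph{Step 4: the remaining diagrams.} Consider a diagram that
satisfies (T) and (P) and is not principal. We show that its value is nonnegative.

Apply (T) to $w_1$, $w_2$ and a left vertex. It shows that a left vertex meeting
$\mathcal Z$ contains all of $\mathcal Z$. Hence exactly one left vertex, say
$u_0$, meets $\mathcal Z$.

By \eqref{e:count}, some two left vertices $u_1,u_2$ have a common variable. They
cannot share $q$ variables that occur nowhere else, since these would contribute
$2q>r$ to \eqref{e:count}. By (P) and (T), they share a set $\mathcal Y$ of at
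least $r$ variables with some third vertex $w$. Each variable of $\mathcal Y$
contributes at least $1$ to \eqref{e:count}, with equality only if it is outer and
occurs in no other left vertex. It follows that $|\mathcal Y|=r$, that $w$ is a
right vertex, and that no other variable contributes. Also
$\mathcal Y\cap\mathcal Z=\emptyset$, because only one left vertex meets
$\mathcal Z$.

Thus the variables of $\mathcal Y$ occur exactly in $u_1,u_2,w$, and those of
$\mathcal Z$ occur exactly in $u_0,w_1,w_2$. Every other variable is
\emph{simple}: it joins one left vertex to one right vertex. By (P), a simple
variable of one of the vertices just named must join two vertices of the same
triple.

Assume that $r<q$. One of $u_1,u_2$, say $u_1$, differs from $u_0$. Its $q-r$
simple variables all go to $w$. So $w$ has the same variables as $u_1$, and
$w\notin\{w_1,w_2\}$. But then the $2(q-r)$ simple variables of $w_1$ and $w_2$
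all go to $u_0$, which has only $q-r$ variables outside $\mathcal Z$. This is
impossible.

Hence $r=q$. The two triples are disjoint and have no further variables. By (P),
the other vertices form $k-3$ left--right pairs with identical variables. The
value of the diagram is $|\int f^2\bar f\,d\mu^q|^2\,\|f\|^{2(k-3)}\geq0$.

\smallskip
The number of diagrams depends only on $q$ and $k$. Steps 2--4 therefore give
$\Re E[F^k\bar V]\geq J_r(f)-C\varepsilon^\gamma$. Combined with \eqref{e:test},
this yields $J_r(f)\leq C\varepsilon^\gamma=C\Delta^{\gamma^r}$.
\end{proof}

\section{Higher moment theorems}\label{s:clt}

\subsection{Complex integrals and Hermite polynomials}

\begin{thm}\label{t:complex}
Fix $q\geq1$ and $k\geq3$, and put $\theta=(16k+4)^{-q}$. There is a constant
$C=C(q,k)$ such that the following holds for all $F\in\CC_q\cap L^{2k}$ with
$E|F|^2=1$.
\begin{enumerate}
\item[\rm1.] The quantity $\Delta=E|F|^{2k}-k!$ is nonnegative, and
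\[
\kappa_4(\Re F)+\kappa_4(\Im F)\leq C(\Delta+\Delta^\theta).
\]
Along any sequence for which $\Delta\to0$, the variables $F$ converge in
distribution to a standard complex Gaussian variable.
\item[\rm2.] If $F$ is real, the quantity $\Delta=EH_k(F)^2-k!$ is nonnegative,
and
\[
\kappa_4(F)\leq C(\Delta+\Delta^\theta),\qquad
d_{\rm Kol}(F,N)\leq C\Delta^{\theta/2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Nonnegativity is contained in Theorem \ref{t:product}. By (B), it suffices to
prove the cumulant bounds for elementary kernels. Let $Y=F^k$ in case 1 and
$Y=H_k(F)$ in case 2. In both cases
\[
E|F|^4+E|F|^{2k}\leq C_k(1+E|Y|^2).
\]
This settles the case $\Delta>1$, and provides the constant $B$ of Section
\ref{s:near} when $\Delta\leq1$.

Assume that $\Delta\leq1$. The polynomial $H_k(x)-x^k$ has degree $k-2$, so $Y$
and $F^k$ have the same projections onto $\CC_p$ for $p\geq(k-1)q$. By
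\eqref{e:top} and orthogonality,
\[
K(f)^2+\sum_{r=1}^qE|\pi_{kq-r}(F^k)|^2\leq E|Y|^2-k!=\Delta .
\]
Proposition \ref{p:rigid} and Lemma \ref{l:cum} give the cumulant bounds. (If
$\Delta=0$, apply the proposition with arbitrarily small positive values.) The
Kolmogorov bound follows from (C), and is trivial if $\Delta>1$.

For the convergence in case 1, pass to a subsequence along which $EF^2\to c$. By
(D), the variables converge in distribution to a centered complex Gaussian
variable $X$ with $E|X|^2=1$ and $EX^2=c$. Fatou's lemma gives $E|X|^{2k}\leq k!$.
By Wick's formula, $E|X|^{2k}\geq k!+|c|^2$. Hence $c=0$, which identifies the
limit.
\end{proof}

\begin{rem}
In case 2, the polynomial $H_k$ cannot be replaced by an arbitrary monic
polynomial of degree $k$. If $F\in\CC_1$ is a standardized Poisson variable, its
monic orthogonal (Charlier) polynomial $P$ of degree $k$ satisfies $EP(F)^2=k!$.
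The proof uses that $H_k$ has no term of degree $k-1$. We do not expect the
exponent $\theta$ to be optimal.
\end{rem}

\subsection{Random vectors}

For vectors of Gaussian multiple integrals, the criterion based on $E|F|^4$ is due
to Nourdin and Rosi\'nski \cite{NR}. The next statement solves Problem
\ref{p:main} for $m\geq2$, and allows for several different orders.

\begin{thm}\label{t:vector}
Fix $k\geq3$ and orders $q_1,\dots,q_m\geq1$, each of which appears at least twice
in the list. Let $F=(F_1,\dots,F_m)$ have real components
$F_i\in\CC_{q_i}\cap L^{2k}$ and identity covariance matrix. Put
$\Delta(F)=E|F|^{2k}-E|N|^{2k}$ and $\theta=(16k+4)^{-\max q_i}$.
\begin{enumerate}
\item[\rm1.] One has $\Delta(F)\geq0$. Moreover,
$d_{\rm Kol}(F_i,N_i)\leq C\Delta(F)^{\theta/2}$ for every $i$, where $C$ depends
only on $k,m,q_1,\dots,q_m$.
\item[\rm2.] If $F^{(n)}$ is a sequence of such vectors and
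$\Delta(F^{(n)})\to0$, then $F^{(n)}$ converges in distribution to $N$. The
converse holds if $|F^{(n)}|^{2k}$ is uniformly integrable.
\end{enumerate}
\end{thm}

\begin{proof}
Group the components by order into vectors $G_1,\dots,G_d$, each of dimension at
least two. Let $N^1,\dots,N^d$ be the corresponding blocks of $N$. Let $\nu_j$ be
the rotation-invariant probability measure on orthonormal pairs $(u,v)$ in the
space of $G_j$, and set
\[
W_j(u,v)=\big(\langle G_j,u\rangle+\mathrm i\langle G_j,v\rangle\big)/\sqrt2 .
\]
This is a complex multiple integral with $E|W_j|^2=1$. By rotation invariance and
homogeneity, for every integer $a\geq0$,
\begin{equation}\label{e:avg}
|G_j|^{2a}=\frac{E|N^j|^{2a}}{a!}\int|W_j(u,v)|^{2a}\,d\nu_j .
\end{equation}
The constant is identified by substituting $N^j$ for $G_j$ and taking
expectations. Theorem \ref{t:product} now gives
\[
E\prod_j|G_j|^{2a_j}\geq\prod_jE|N^j|^{2a_j}
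\qquad\text{whenever }\sum_ja_j=k .
\]
Expanding $(\sum_j|G_j|^2)^k$, we obtain
\[
0\leq E|G_j|^{2k}-E|N^j|^{2k}\leq\Delta(F)\qquad\text{for every }j .
\]

The function $e_j(u,v)=E|W_j(u,v)|^{2k}-k!$ is nonnegative on the support of
$\nu_j$. By \eqref{e:avg}, its integral is at most $C\Delta(F)$. It is a
polynomial of degree at most $2k$ in $(u,v)$. The restrictions of such polynomials
to the support of $\nu_j$ form a finite-dimensional space, on which the
$L^1(\nu_j)$ norm and the supremum norm are equivalent. Hence
$e_j\leq C\Delta(F)$ on the whole support.

Take for $u,v$ two coordinate vectors. Theorem \ref{t:complex} then shows that
$\kappa_4(F_i)\leq C\Delta(F)^\theta$ for all $i$, provided $\Delta(F)\leq1$. The
bound in 1 follows from (C), and the convergence in 2 follows from (D). The
converse is a consequence of uniform integrability.
\end{proof}

\subsection{Back to dimension one}

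Symmetries can bring a real integral within the scope of Theorem \ref{t:complex}.

\begin{example}[Fourier modes]
Let $Z=(\R/\mathbb Z)^d$, let $\mu$ be a multiple of Lebesgue measure, and let
$\xi\in\mathbb Z^d\setminus\{0\}$. Suppose that
\[
f(x_1+a,\dots,x_q+a)=e^{2\pi\mathrm i\langle\xi,a\rangle}f(x_1,\dots,x_q)
\qquad\text{for all }a\in Z .
\]
For $q=2$, one may take
$f(x,y)=\varphi(x-y)(e^{2\pi\mathrm i\langle\xi,x\rangle}
+e^{2\pi\mathrm i\langle\xi,y\rangle})$, with $\varphi$ even and of arbitrary
sign. Normalize $W=I_q(f)$ so that $E|W|^2=1$. By stationarity, the law of $W$ is
rotation invariant. Hence $F=\sqrt2\,\Re W$ has variance one and
\[
\frac{EF^{2k}}{(2k-1)!!}=\frac{E|W|^{2k}}{k!}.
\]
For such real integrals, Problem \ref{p:main} has a positive answer for every $k$.
\end{example}

\begin{rem}
For general real integrals and $k\geq6$, we have proved neither the inequality
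$EF^{2k}\geq(2k-1)!!$ nor the corresponding limit theorem. The argument of Theorem
\ref{t:real} stops at $k=5$ because, up to a polynomial of degree two,
\[
x^{12}=H_6^2+30H_5^2+285H_4^2+900H_3^2-45H_2^2,
\]
and the last coefficient is negative.
\end{rem}

\section{Appendix: moments of sections}

The add-one cost operator is $D_zY(\eta)=Y(\eta+\delta_z)-Y(\eta)$. For symmetric
$f$ it satisfies $D_zI_q(f)=qI_{q-1}(f_z)$. If $F\in\CC_q$ and $Y$ lies in a
finite sum of chaoses, both being real, the isometry gives
\begin{equation}\label{e:ibp}
E\int_ZD_zF\,D_zY\,\mu(dz)=q\,E[FY].
\end{equation}
For $p=4$, estimates of the following kind appear in \cite{DP,Zheng}.

\begin{lem}\label{l:sections}
Let $p\geq2$ be an even integer, and let $F=I_q(f)$ with $f$ symmetric and
elementary. Then $\int_{Z^s}\sigma_s^p\,d\mu^s\leq C_{p,q}E|F|^p$ for
$1\leq s\leq q$.
\end{lem}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $f$ is real.
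Apply \eqref{e:ibp} with $Y=F^{p-1}$, and use the inequality
$(y-x)(y^{p-1}-x^{p-1})\geq2^{2-p}(y-x)^p$. This gives
\[
\int_ZE(D_zF)^p\,\mu(dz)\leq2^{p-2}q\,EF^p .
\]
Each $D_zF$ is again a multiple integral with an elementary kernel. Iterating $s$
times, we obtain
\[
\int_{Z^s}E\,I_{q-s}(f_z)^p\,\mu^s(dz)\leq C_{p,q}EF^p .
\]
By Jensen's inequality, $E\,I_{q-s}(f_z)^p\geq\fn{f_z}^p\geq\sigma_s(z)^p$.
\end{proof}

\end{document}
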